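# An alternating-series proof of the exact formulas for the probability that k-wise independent bits are all 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(n,k,p)$ be the largest probability that $n$ bits, $k$-wise independent and each of mean $p$, all equal 1. Berend, Ernst, Kontorovich and Kumar determined this piecewise polynomial function of $p$ on its first two intervals and, for even $k$, on its last two. They also found the optimizers and the exact endpoints. We give one short, self-contained proof of all these results. The four optimizers are rescalings of one family of alternating sums, and the alternating series test shows that they are nonnegative. The same argument proves their conjectured formulas for the third interval from each end.

## 1. Previous results and what is new

Throughout,
$$2\le k\le n-1,\qquad r=n-k,\qquad 0<p<1,\qquad q=1-p .$$
The cases $p=0,1$ are trivial. Call a law on $\{0,1\}^n$ *admissible* if any $k$ of its coordinates are independent with mean $p$. Let $S$ be the number of ones. Then $M(n,k,p)$ is the maximum of $\mathbb P(S=n)$ over the compact set of admissible laws.

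Prékopa [6] and Boros and Prékopa [3] developed the linear programming theory of such problems, which yields $M$ for $k=2,3$. Benjamini, Gurel-Gurevich and Peled [1] proved a general upper bound and showed that $M=p^k$ for $p\le 1/(n-1)$. Peled, Yadin and Yehudayoff [5] proved nearly matching lower bounds in a wide range.

The best exact results for general $k$ are Theorems 2.1, 2.2, 2.3, 2.5 and 2.7 of Berend, Ernst, Kontorovich and Kumar [2], restated below. Their proof treats the four intervals separately. It uses:

- a positivity estimate for truncated binomial sums, proved by case analysis and numerical checks;
- entry-by-entry evaluation of two inverse basis matrices;
- three cited theorems on dual feasible bases.

Hermann [4] recently proved, for even $k$, a reflection identity between $p$ and $1-p$. It transfers feasibility of a candidate optimizer from one end of $[0,1]$ to the other, but it does not determine where the candidate is feasible. For that step I know of no argument other than the one in [2].

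**What is new.** This paper proves all five theorems together, quoting no result from the literature. One generating function replaces the matrix computations. One sign lemma (Lemma 2) replaces both the positivity estimate and the basis-exchange argument. The remaining ingredient is the standard polynomial certificate (Lemma 1), which we also prove. Section 4 deduces the formulas for the third intervals, which were observed numerically in [2].

## 2. The theorem

Write
$$B(N,l)=\sum_{i=0}^{l}\binom Ni(-p)^i,\qquad B(N,-1)=0 .$$
For even $m$ with $0\le m\le k$, put
$$
L_m=\frac{p^{k-m}B(r+m,m)}{\binom{r+m-1}{m}},\qquad
D_m=\frac{p^{k+1-m}B(r+m-1,m-1)}{\binom{r+m-1}{m}},\qquad
H_m=B(n,k)+\binom n{k+1}D_m .
$$
In particular, $L_0=p^k$ and $H_0=B(n,k)$.

We identify a real vector $v=(v_0,\dots,v_n)$ with the signed measure that gives weight $v_i$ to each string with $i$ ones. The optimizers will be
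$$
v_i=p^iB(n-i,k-i)-(-1)^{k-i}\binom{n-i-1}{k-i}L_m\quad(0\le i\le k),\qquad v_n=L_m, \tag{1}
$$
and, for even $k$,
$$
\bar v_{n-i}=p^iB(n-i,k-i)+(-1)^{i}\binom{n-i}{k+1-i}D_m\quad(0\le i\le k+1). \tag{2}
$$
Here and below, unspecified entries are zero.

Let $p_1=1/(r+1)$. For $r\ge2$ define $p_2$ as follows. If $k\le3$, then $p_2=2p_1$. If $k\ge4$, then $p_2$ is the real zero of
$$f(x)=1-(r+3)x+\frac56\binom{r+3}2x^2-\frac12\binom{r+3}3x^3 .$$
This zero is unique and lies in $(p_1,2p_1)$. Indeed, the quadratic $f'/(r+3)$ has discriminant $(r+2)(14-11r)/36<0$, so $f$ is strictly decreasing, and
$$f(p_1)=\frac{r(r-1)}{3(r+1)^2}>0,\qquad f(2p_1)=-\frac{r-1}{(r+1)^2}<0 .$$

**Theorem.** *Let $m$ be even, $0\le m\le k$.*

**(a)** *$M(n,k,p)\le L_m$. When equality holds, (1) is the unique exchangeable optimizer.*

**(b)** *If $k$ is even, then $M(n,k,1-p)\le H_m$. Equality holds for exactly the same $p$ as in (a), and then (2) is the unique exchangeable optimizer.*

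**(c)** *For $m=0$, equality holds if and only if $p\le p_1$.*

**(d)** *For $m=2$ and $r\ge2$, equality holds if and only if $p_1\le p\le p_2$.*

The results of [2] are the following cases. Part (b) is to be read with $p$ and $1-p$ interchanged.

| Result in [2] | Case of the theorem |
|---|---|
| Theorem 2.1 (upper bounds) | (a), and (b) with $m=0$ |
| Theorem 2.2 (first interval) | (a), (c) |
| Theorem 2.3 (last interval) | (b), (c) |
| Theorem 2.5 (second interval and its endpoint) | (a), (d) |
| Theorem 2.7 (second-to-last interval and its endpoint) | (b), (d) |

## 3. Proof

### 3.1 The certificate

Call a real vector $v$ a *$p$-solution* if
$$\sum_{s=0}^r\binom rs v_{i+s}=p^iq^{k-i}\qquad(0\le i\le k). \tag{3}$$
This says that its marginal on any $k$ coordinates is the Bernoulli($p$) product measure. A polynomial in $S$ of degree at most $k$ is a sum of functions of at most $k$ coordinates each. It therefore has the same integral under all $p$-solutions and all admissible laws.

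The following lemma is standard; see [6], [5, §2] and [4, Lemma 2].

**Lemma 1.** *Let $J\subseteq\{0,\dots,n-1\}$ have $k$ elements and be a disjoint union of pairs of consecutive integers, possibly together with $\{0\}$. Let $v$ be a $p$-solution vanishing outside $J\cup\{n\}$. Then $M(n,k,p)\le v_n$. Equality holds if and only if $v_j\ge0$ for all $j\in J$, and then $v$ is the unique exchangeable optimizer.*

*Proof.* The polynomial $Q(x)=\prod_{j\in J}\frac{x-j}{n-j}$ vanishes on $J$, is positive on the rest of $\{0,\dots,n\}$, and has $Q(n)=1$. So every admissible law satisfies
$$0\le \mathbb P(S=n)\le\mathbb E\,Q(S)=v_n .$$
If $v_j\ge0$ on $J$, then $v$ is itself an admissible law, and it attains this bound.

Conversely, a law attaining the bound has $S\in J\cup\{n\}$ almost surely. Every function on these $k+1$ points agrees with a polynomial of degree at most $k$. Hence $\binom nj v_j=\mathbb P(S=j)\ge0$ for every $j$, which also gives uniqueness. ∎

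### 3.2 The construction: proof of (a) and (b)

Put $t=p/q$ and $a_j=\binom{r+j-1}{j}t^j$, so that $(1+tz)^{-r}=\sum_{j\ge0}(-1)^ja_jz^j$. For $j\ge0$ define
$$u_j=\sum_{i=0}^{j-1}(-1)^ia_i+(-1)^j\lambda a_j, \tag{4}$$
where **$\lambda$ is chosen so that $u_m=0$**. Set $u_j=0$ for $j<0$. By definition,
$$\sum_j u_jz^j=(\lambda+z+z^2+\cdots)(1+tz)^{-r}.$$
Multiplying by $(1+tz)^r$ gives
$$\sum_{s=0}^r\binom rs t^su_{j-s}=1\qquad(j\ge1). \tag{5}$$

Now use this sequence in both directions:
$$
\begin{aligned}
v_{k-j}&=p^{k-j}q^{j}\,u_j &&(0\le j\le k),\qquad v_n=(1-\lambda)p^k,\\
\bar v_{r-1+j}&=p^{k+1-j}q^{j-1}\,u_j &&(0\le j\le k+1).
\end{aligned}\tag{6}
$$

*The vector $v$ is a $p$-solution.* For $i<k$ we have $v_{i+s}=p^iq^{k-i}\,t^su_{k-i-s}$, so (3) follows from (5). For $i=k$, equation (3) reads $\lambda p^k+(1-\lambda)p^k=p^k$.

*The vector $\bar v$ is a $q$-solution.* For $0\le i\le k$ we have $\bar v_{i+r-s}=q^ip^{k-i}\,t^su_{i+1-s}$, so this too follows from (5).

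Since $u_m=0$ and $m$ is even, Lemma 1 applies to $v$ with $J=\{0,\dots,k\}\setminus\{k-m\}$. For even $k$ it also applies to $\bar v$, with $J=\{r-1,\dots,n-1\}\setminus\{r-1+m\}$, whose two blocks have even lengths $m$ and $k-m$. Thus $M(n,k,p)\le v_n$ and, for even $k$, $M(n,k,q)\le\bar v_n$. In both cases,
$$\text{equality holds}\iff u_0,u_1,\dots,u_k\ge0. \tag{7}$$

It remains to identify (6) with (1) and (2). Pascal's rule gives
$$B(r+j,j)=B(r+j-1,j)-pB(r+j-1,j-1)=qB(r+j-1,j-1)+(-q)^ja_j .$$
By induction, $B(r+j,j)=q^j\sum_{i=0}^j(-1)^ia_i$. So (4) has the two forms
$$
\begin{aligned}
q^ju_j&=B(r+j,j)-(1-\lambda)\binom{r+j-1}{j}(-p)^j\\
&=qB(r+j-1,j-1)+\lambda\binom{r+j-1}{j}(-p)^j .
\end{aligned}\tag{8}
$$
At $j=m$ they give $(1-\lambda)p^k=L_m$ and $\lambda p^{k+1}/q=-D_m$. The first form at $j=k-i$ then gives (1), and the second at $j=k+1-i$ gives (2). In particular, $v_n=L_m$ and $\bar v_n=H_m$. This proves (a) and (b).

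For $m=0$ we have $\lambda=0$, and the second form gives $v_i=qp^iB(n-i-1,k-i-1)$ for $i\le k$. This is how the first optimizer is written in [2].

### 3.3 The signs: proof of (c) and (d)

Put
$$\rho_j=\frac{a_{j+1}}{a_j}=t\Bigl(1+\frac{r-1}{j+1}\Bigr),\qquad h_j=1-\lambda-\lambda\rho_j,\qquad b_j=a_jh_j .$$
By (4), $u_{j+1}-u_j=(-1)^jb_j$. Since $u_m=0$ and $m$ is even,
$$u_j=b_m-b_{m+1}+\cdots\pm b_{j-1}\qquad(j>m). \tag{9}$$

**Lemma 2.** *If $\lambda\ge0$, $h_m>0$ and $u_{m+2}\ge0$, then $u_j\ge0$ for all $j\ge m$.*

*Proof.* The sequence $\rho_j$ is nonincreasing and convex. So $h_j$ is nondecreasing and concave, and it is positive for $j\ge m$. Consequently
$$\frac{b_{j+1}}{b_j}=\rho_j\Bigl(1+\frac{h_{j+1}-h_j}{h_j}\Bigr) \tag{10}$$
is nonincreasing for $j\ge m$. At $j=m$ this ratio is at most 1, because $b_m-b_{m+1}=u_{m+2}\ge0$. Hence $b_m\ge b_{m+1}\ge\cdots>0$, and the alternating sums (9) are nonnegative. ∎

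**Proof of (c).** Here $\lambda=0$, $h_0=1$ and $u_2=1-rt$. By (7) and Lemma 2, equality holds if and only if $rt\le1$, that is, $p\le p_1$.

**Proof of (d).** Solving $u_2=0$ for $\lambda$ and substituting in the second form of (8) gives
$$u_0=\lambda=\frac{q\,((r+1)p-1)}{\binom{r+1}2p^2},\qquad u_1=\frac{2}{(r+1)p}-1,$$
$$q^3u_4=B(r+3,3)+\frac{(r+3)(r+2)}{12}\,p^2\bigl((r+1)p-1\bigr)=f(p).$$
Thus $u_0,u_1\ge0$ if and only if $p_1\le p\le 2p_1$. By (7) this condition is necessary, so assume it.

Then $h_2>0$. Indeed, $h_2=1$ if $\lambda=0$. If $\lambda>0$, then $r\ge2$ gives $h_2>h_1=u_1/a_1\ge0$. It follows that $u_3=a_2h_2>0$, which settles $k\le3$.

For $k\ge4$, Lemma 2 shows that the only further condition in (7) is $u_4\ge0$. This says $f(p)\ge0$, that is, $p\le p_2$. The theorem is proved. ∎

## 4. The third interval from each end

Remark 2.6 of [2] reports that $M=L_4$ on the third interval in all computed examples. Remark 2.9 there conjectures the formula $H_4$ on the mirror image of that interval. Both follow from the proof above.

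**Corollary.** *Let $4\le k\le n-2$. There is $p_3>p_2$ such that $[p_2,p_3]$ is a maximal interval on which $M(n,k,p)=L_4$. For even $k$, it is also a maximal interval on which*
$$M(n,k,1-p)=H_4=B(n,k)+\frac{\binom n{k+1}}{\binom{r+3}4}\,p^{k-3}B(r+3,3).$$

*Proof.* Let $u_j$ and $\tilde u_j$ be the sequences (4) for $m=2$ and $m=4$. They differ only in $\lambda$, so $\tilde u_j-u_j$ is proportional to $(-1)^ja_j$. Since $\tilde u_4=0$,
$$\tilde u_j=u_j-(-1)^j\,\frac{a_j}{a_4}\,\frac{f(p)}{q^3}.$$
Thus $\tilde u_2$ has the sign of $p-p_2$, and the two sequences coincide at $p=p_2$.

At that point $u_0,u_1>0$, because $p_1<p_2<2p_1$. Also $b_2=b_3>b_4>b_5>\cdots>0$, because $u_4=0$ and the ratio (10) is strictly decreasing when $r\ge2$. So $\tilde u_j>0$ at $p_2$ for every $j\ge0$ other than $2$ and $4$.

By continuity, $\tilde u_0,\dots,\tilde u_k\ge0$ on some interval $[p_2,p_2+\varepsilon]$, whereas $\tilde u_2<0$ for $p<p_2$. Now apply (7). ∎

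## 5. Remarks on the statements in [2]

All numbering, and the following remarks, refer to the arXiv version of [2].

1. For $k=2$, Theorem 2.7 prints the left endpoint as $2/(n-1)$. The correct value is $1-2/(n-1)$, in agreement with Remark 2.8(2) there.

2. By part (b), the polynomial for the second-to-last interval is an upper bound for $M$ on the whole unit interval. This corrects Remark 2.8(1).

3. The proof of Theorem 2.5 obtains $v_i\ge0$ for $i\le k-5$ from a criterion requiring that no exchange of the index $i$ give a dual feasible basis. For $k\ge6$, exchanging $k-6$ for $k-2$ does give such a basis, namely our $J\cup\{n\}$ for $m=6$. That step therefore needs a further argument, which Lemma 2 supplies.
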